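# An elementary proof that divisible complex convex sets with $C^1$ boundary are balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zimmer proved that a divisible proper $\mathbb C$-convex open subset of complex projective space with $C^1$ boundary is a projective ball. We give a short, self-contained proof by linear algebra and first-order calculus. It uses neither the convexity of the set nor the discreteness of the group.

## 1. Introduction

Let $V=\mathbb C^{d+1}$ with $d\ge1$, and write $[v]\in\mathbb P(V)$ for the class of a vector $v\neq0$. A *line* is a complex projective line. A nonempty open set $\Omega\subset\mathbb P(V)$ is

- *proper* if $\overline\Omega$ contains no line;
- *$\mathbb C$-convex* if $L\cap\Omega$ and $L\setminus\Omega$ are connected for every line $L$;
- *divisible* if it is preserved by a discrete group $\Gamma\le \mathrm{PSL}(V)$ with $\Gamma\backslash\Omega$ compact;
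- a *projective ball* if $\Omega=\{[v]:|v_1|^2+\dots+|v_d|^2<|v_0|^2\}$ in some basis.

Zimmer [Z1, Theorem 1.2] proved that a divisible proper $\mathbb C$-convex open set whose boundary is a $C^1$ embedded submanifold is a projective ball. We prove the following stronger statement.

**Theorem 1.** *Let $\Omega\subset\mathbb P(V)$ be a nonempty proper open set whose boundary is a $C^1$ embedded submanifold. Suppose that $\Omega$ is covered by the images of a compact set $K\subset\Omega$ under the projective automorphisms of $\Omega$. Then $\Omega$ is a projective ball.*

This contains Zimmer's theorem. Indeed, a compact quotient $\Gamma\backslash\Omega$ is covered by the images of finitely many relatively compact open subsets of $\Omega$, and we can take $K$ to be the union of their closures.

### Previous results

The proof in [Z1] first shows that Dubois's complex Hilbert metric on $\Omega$ is quasi-geodesic, using the smooth Riemann mapping theorem. It finds a bi-proximal element of $\Gamma$ using the Švarc–Milnor lemma, Selberg's lemma and a theorem of Prasad. It then constructs copies of $\mathrm{SL}_2(\mathbb R)$ and proves strict convexity with the help of cohomological dimension. Finally it shows that the boundary is a Lie group orbit, hence smooth, and analyses its Hessian.

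Zimmer later treated connected open sets that are bounded in an affine chart, over both the complex numbers and the quaternions [Z2, Theorem 1.2]. Such a set is a ball if its boundary is $C^1$ and the boundary accumulation points of automorphism orbits span $V$. That proof needs neither convexity nor discreteness, but it again goes through an invariant metric and the structure of bi-proximal automorphisms. These are the only two proofs I know of that cover all dimensions.

For bounded divisible domains in low dimension, less regularity suffices. This follows from Bowen [Bo] when $d=1$ and from Cano and Seade [CS] when $d=2$; see [Z2, §2]. The latter result rests on the Kobayashi–Ochiai classification of compact complex surfaces with a projective structure.

### What is new

The main contribution is the proof. It uses no invariant metric, no bi-proximal elements, no theory of discrete, algebraic or Lie groups, and no second derivatives. It quotes no result from the works above or from the theory of $\mathbb C$-convexity.

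The proof is built on one function of pairs of boundary points. In an affine chart, with $\nu$ the outer unit normal, it is a positive multiple of
$$\langle z-x,\nu(x)\rangle\,\langle x-z,\nu(z)\rangle .$$
On the unit sphere this equals $|1-\langle z,x\rangle|^2$. In general it is a complex number whose argument is projectively invariant. There are three steps.

1. Divergent sequences of automorphisms have limits of rank one (§3).
2. The argument is therefore constant, and the function is nonnegative (§4).
3. Nonnegativity gives an explicit Hermitian form that vanishes on the boundary (§5).

One further paragraph (§6) recovers the complex case of [Z2, Theorem 1.2], with boundedness weakened to properness. The quaternionic case is not treated here.

Some ingredients have antecedents. Rank-one limits were obtained for bounded domains in [Z2, Proposition 5.1], by a different argument. The transvections of Lemma 4 appear in [Z1, Theorem 6.1], where they are derived from a bi-proximal element. Using attracting–repelling dynamics to show that an invariant function is constant is a standard device. For $d=1$, our nonnegativity condition is the condition that chords meet the boundary at equal angles, which Kerzman and Stein [KS] used to characterize the disc.

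## 2. Tangent forms

Throughout, $\Omega$ is a nonempty proper open set and $\partial\Omega$ is a $C^1$ embedded submanifold. Put
$$C=\{v\ne0:[v]\in\Omega\},\qquad M=\{v\ne0:[v]\in\partial\Omega\},\qquad G=\{g\in \mathrm{GL}(V):gC=C\}.$$
The set $M$ is the boundary of $C$ in $V\setminus\{0\}$. It is a $C^1$ submanifold, and it is nonempty because $\mathbb P(V)$ is connected. The group $G$ contains the nonzero scalars. We give $V$ its standard Hermitian inner product.

Call $x\in M$ *regular* if $[x]\notin\operatorname{int}\overline\Omega$. Let $U$ be a small coordinate ball about such a point in which $M$ is flat. Then $U\setminus M$ is the disjoint union of the nonempty open sets $U\cap C$ and $U\setminus\overline C$. So $M$ is a real hypersurface near $x$, with $C$ on exactly one side. That is, locally $C=\{\rho<0\}$ and $M=\{\rho=0\}$ for a $C^1$ function $\rho$ with $d\rho\neq0$.

For regular $x$, let $f_x$ be the complex-linear form of norm one whose real part is a positive multiple of $d\rho_x$. It does not depend on $\rho$, it is continuous in $x$, and $T_xM=\ker\operatorname{Re}f_x$. We use three properties.

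- **(F1)** $f_x(x)=0$. This holds because $\mathbb Cx\subset T_xM$.
- **(F2)** If $f_x(v)\ne0$, then $x+tv\in C$ for some $t\in\mathbb C^*$. To see this, take $t$ small with $tf_x(v)<0$.
- **(F3)** If $g\in G$, then $f_{gx}$ is a positive multiple of $f_x\circ g^{-1}$. This holds because $\rho\circ g^{-1}$ defines $C$ near $gx$.

Call $x\in M$ a *limit vector* if $[g_np_n]\to[x]$ for some $g_n\in G$ and some vectors $p_n\to p\in C$. Under the hypothesis of Theorem 1, every $x\in M$ is a limit vector. Indeed, approximate $[x]$ by points $[g_np_n]$ with $[p_n]\in K$ and $\|p_n\|=1$, and pass to a subsequence.

## 3. Limits of automorphisms

**Lemma 1.** *Let $g\ne0$ be the limit in $\operatorname{End}(V)$ of elements $g_n\in G$. Suppose that $gy=0$ and $y\neq0$.*

*(a) We have $[y]\notin\operatorname{int}\overline\Omega$. In particular, $\ker g$ misses $C$.*

*(b) If $[y]\in\overline\Omega$, then $y$ is a regular point of $M$, the map $g$ has rank one, and $\ker g=\ker f_y$.*

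*Proof.* (a) Choose $v$ with $gv\ne0$. Choose $c_n\in\mathbb C$ so that $y_n=y-c_nv$ satisfies $g_ny_n\perp g_nv$. Since $g_ny\to0$ and $g_nv\to gv\neq 0$, we have $c_n\to0$. So $y_n\to y$, and the positive numbers $r_n=\|g_ny_n\|$ tend to $0$. After passing to a subsequence, $g_ny_n/r_n$ converges to a unit vector $w\perp gv$. For each $t\in\mathbb C$,
$$y_n+tr_nv\to y\qquad\text{and}\qquad r_n^{-1}g_n(y_n+tr_nv)\to w+t\,gv .$$
The set $\overline\Omega$ is closed and $G$-invariant. If $[y]$ were in its interior, it would therefore contain $[w+t\,gv]$ for every $t$, and hence a line. This contradicts properness.

(b) By (a), $y$ is a regular point of $M$. Let $f_y(v)\ne0$, and use (F2) to choose $t\neq0$ with $y+tv\in C$. By (a), $t\,gv=g(y+tv)\ne0$. Hence $gv\neq0$ and
$$[gv]=\lim\,[g_n(y+tv)]\in\overline\Omega .$$
Such vectors $v$ are dense in $V$, so $\mathbb P(\operatorname{im}g)\subset\overline\Omega$. By properness, $g$ has rank one. We have also shown that $\ker g\subset\ker f_y$, so these two hyperplanes are equal. ∎

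**Lemma 2.** *Let $x$ be a limit vector. Then $x$ is regular and $\ker f_x$ misses $C$. Moreover, there are $g_n\in G$ and a regular $y\in M$ such that*
$$[g_nv]\to[x]\ \text{ whenever } f_y(v)\ne0,\qquad [g_n^{-1}v]\to[y]\ \text{ whenever } f_x(v)\ne0 .$$

*Proof.* Take $g_n$ and $p_n\to p\in C$ as in the definition, with $g_n$ scaled to have norm one. After passing to a subsequence, $g_n\to g$ and $g_n^{-1}/\|g_n^{-1}\|\to g'$, where $g$ and $g'$ are nonzero. By Lemma 1(a), the vectors $gp$ and $y:=g'p$ are nonzero. Hence $[x]=[gp]$ and $[y]=\lim[g_n^{-1}p]\in\overline\Omega$.

The map $g$ is singular. Otherwise the vectors $g_n^{-1}x$, which lie outside the open set $C$, would converge to $g^{-1}x\in\mathbb C^*p\subset C$. Therefore $\|g_n^{-1}\|\to\infty$, and so $gg'=g'g=0$. In particular $gy=0$ and $g'x=0$.

Now apply Lemma 1 to $g$ and to $g'$. The points $x$ and $y$ are regular. The map $g$ has image $\mathbb Cx$ and kernel $\ker f_y$. The map $g'$ has image $\mathbb Cy$ and kernel $\ker f_x$, and this kernel misses $C$. The stated limits follow. ∎

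**From now on we assume that every point of $M$ is regular.** By Lemma 2, this holds under the hypothesis of Theorem 1.

## 4. Positivity

For $x,z\in M$ define
$$B(x,z)=f_x(z)\,f_z(x).$$
This function is continuous and symmetric. Call $x\in M$ *positive* if $B(x,z)$ is real and nonnegative for all $z\in M$.

**Lemma 3.** *Every limit vector is positive.*

*Proof.* By (F3), $B(gx,gz)$ is a positive multiple of $B(x,z)$ for $g\in G$. By (F3) applied to scalars, so is $B(\lambda x,z)$ for $\lambda\in\mathbb C^*$. Thus $\theta=B/|B|$ descends to a continuous $G$-invariant function on the open invariant subset of $\partial\Omega\times\partial\Omega$ where $B\ne0$.

We first compute near the diagonal. Given any $x\in M$, choose $v$ with $f_x(v)=i$. Then $v\in T_xM$, so $M$ contains a curve $z_s=x+sv+o(s)$, with $s$ real. By (F1) and the continuity of $z\mapsto f_z$,
$$f_x(z_s)=is+o(s),\qquad f_{z_s}(x)=f_{z_s}(x-z_s)=-is+o(s).$$
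Hence
$$B(x,z_s)=s^2+o(s^2). \tag{1}$$

Now let $x$ be a limit vector, and take $g_n$ and $y$ from Lemma 2. By (1) applied at $y$, we can fix $b\in M$ with $B(b,y)\ne0$. Let $z\in M$ be any point with $B(x,z)\ne0$. Then $f_y(b)\neq0$ and $f_x(z)\neq0$, so $[g_nb]\to[x]$ and $[g_n^{-1}z]\to[y]$. Therefore
$$\theta(x,z)=\lim\theta(g_nb,z)=\lim\theta(b,g_n^{-1}z)=\theta(b,y).$$
So $\theta(x,z)$ does not depend on $z$. Taking $z=z_s$ and letting $s\to0$ in (1) shows that its value is $1$. ∎

## 5. Positivity forces a ball

**Lemma 4.** *If $a\in M$ is positive, then for every $t\in\mathbb R$ the map $u_t(v)=v+itf_a(v)a$ belongs to $G$.*

*Proof.* By (F1), the maps $u_t$ form a one-parameter group. Let $A=\{v:f_a(v)=1\}$ and $S=M\cap A$. At $z\in S$, the space $T_zM$ contains $\mathbb Cz$, which is a complement of $\ker f_a$. So $M$ is transverse to $A$, and $S$ is a closed $C^1$ hypersurface of $A$ with
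$$T_zS=\ker f_a\cap\ker\operatorname{Re}f_z .$$
For $z\in S$ the number $f_z(a)=B(a,z)$ is real. Hence the constant vector $ia$ is tangent to $S$ everywhere.

Near any $z_0\in S$, write $S$ as the graph of a $C^1$ function over $T_{z_0}S$. The derivative of this function in the direction $ia$ vanishes identically. So for each $z\in S$ the closed set $\{t\in\mathbb R:z+ita\in S\}$ is also open, and it equals $\mathbb R$.

Thus $u_t$ preserves $S$, and hence $\mathbb C^*S=M\setminus\ker f_a$. It fixes $\ker f_a$ pointwise, so it preserves $M$. For $v\in C$, the path $t\mapsto u_tv$ therefore avoids $M$, and so it stays in $C$. ∎

**Lemma 5.** *Suppose that $a,y_0,\dots,y_d\in M$ are positive, that $y_0,\dots,y_d$ is a basis of $V$, and that $B(a,y_j)\ne0$ for all $j$. Then $\Omega$ is a projective ball.*

*Proof.* Keep the notation $S$ and $u_t$ of Lemma 4. Rescale the $y_j$ so that they lie in $S$; this preserves the hypotheses. Then $f_{y_j}(a)=B(a,y_j)>0$. Put $\varphi_j=f_{y_j}/f_{y_j}(a)$.

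*A symmetry.* Fix $z\in S$ and put $\beta=f_z(a)=B(a,z)\ge0$. We have $u_tz=z+ita$. By Lemma 4 and (F3), $f_{u_tz}$ is a positive multiple of $f_z\circ u_{-t}=f_z-it\beta f_a$. So the inequality $B(y_j,u_tz)\ge0$ reads
$$\bigl(\varphi_j(z)+it\bigr)\bigl(f_z(y_j)-it\beta\bigr)\ge0\qquad\text{for all }t\in\mathbb R. \tag{2}$$
If $\beta=0$, the left side is affine in $t$ and nonnegative, hence constant. Then $f_z(y_j)=0$ for every $j$, which is impossible because $f_z\neq0$. So $\beta>0$, and the left side is a quadratic polynomial in $t$ with roots $i\varphi_j(z)$ and $-if_z(y_j)/\beta$. The two roots of a quadratic that is nonnegative on $\mathbb R$ are complex conjugates, a real root being double. Therefore
$$\frac{f_z(y_j)}{f_z(a)}=\overline{\varphi_j(z)}\qquad(z\in S,\ 0\le j\le d). \tag{3}$$

*The Hermitian form.* Taking $z=y_k$ in (3) gives $\varphi_k(y_j)=\overline{\varphi_j(y_k)}$. So, writing $v=\sum_j v_jy_j$, the formula
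$$q(v)=\sum_j\overline{v_j}\,\varphi_j(v)=\sum_{j,k}\varphi_j(y_k)\,\overline{v_j}\,v_k$$
defines a Hermitian form. It is nonzero because $\varphi_j\neq0$. For $z=\sum_j z_jy_j\in S$, equation (3) and (F1) give
$$\overline{q(z)}=\sum_jz_j\,\frac{f_z(y_j)}{f_z(a)}=\frac{f_z(z)}{f_z(a)}=0 .$$
The set $\mathbb C^*S=M\setminus\ker f_a$ is dense in the real hypersurface $M$, because $\ker f_a$ has real codimension two. Hence $q=0$ on $M$.

*The signature.* Let $D_\pm=\{[v]:\pm q(v)>0\}$. Each of these sets is empty or connected: in coordinates that diagonalize $q$, it deformation retracts onto a projective subspace. Both miss $\partial\Omega$, so each is contained in $\Omega$ or disjoint from $\Omega$. Their union is dense, whereas $\Omega$ is open, nonempty and not dense. After replacing $q$ by $-q$ if necessary, we therefore have
$$\emptyset\ne D_-\subset\Omega\subset\{[v]:q(v)\le0\}.$$
Choose coordinates in which $q=-|w_0|^2+\sum_{j\ge1}\varepsilon_j|w_j|^2$ with $\varepsilon_j\in\{-1,0,1\}$. If some $\varepsilon_j\le0$, then the line spanned by the $0$th and $j$th basis vectors lies in $\overline{D_-}\subset\overline\Omega$, contrary to properness. So every $\varepsilon_j=1$. Thus $D_-$ is a projective ball and $\{[v]:q(v)\le0\}$ is the corresponding closed ball. Since $\Omega$ is open, $\Omega=D_-$. ∎

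**Proof of Theorem 1.** Every point of $M$ is a limit vector. So every point of $M$ is regular by Lemma 2, and positive by Lemma 3. Fix $a\in M$. By (1), the open subset $\{y\in M:B(a,y)\ne0\}$ of $M$ is nonempty. Being a real hypersurface, it lies in no complex hyperplane, so it contains a basis of $V$. Lemma 5 shows that $\Omega$ is a projective ball. ∎

## 6. A spanning limit set suffices

This section is not needed for Theorem 1.

**Theorem 2.** *Let $\Omega\subset\mathbb P(V)$ be a nonempty proper open set whose boundary is a $C^1$ hypersurface with $\Omega$ locally on one side. If the limit vectors span $V$, then $\Omega$ is a projective ball.*

*Proof.* Every point of $M$ is regular by hypothesis. Let $\Lambda$ be the $G$-invariant set of limit vectors. Its elements are positive by Lemma 3. For $x,y\in\Lambda$,
$$f_x(y)=0\ \Longrightarrow\ \ker f_x=\ker f_y . \tag{4}$$
Indeed, $\ker f_x$ then contains $y$ and misses $C$ by Lemma 2, so it lies in $\ker f_y$ by (F2).

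Fix $a\in\Lambda$ and put $\Lambda'=\Lambda\setminus\ker f_a$. By (4) and (F1), $B(a,y)\ne0$ for every $y\in\Lambda'$. So by Lemma 5 it suffices to show that $\Lambda'$ spans $V$. Since $\Lambda$ spans $V$, there is some $c\in\Lambda'$. Let $y\in\Lambda\cap\ker f_a$. Then $f_y(c)\ne0$ by (4). By Lemma 4 applied to $y$, the vector $c'=c+if_y(c)y$ lies in $\Lambda$. It lies in $\Lambda'$ because $f_a(c')=f_a(c)$. Hence $y\in\operatorname{span}\{c,c'\}\subset\operatorname{span}\Lambda'$. It follows that $\operatorname{span}\Lambda'=\operatorname{span}\Lambda=V$. ∎

A bounded connected open subset of an affine chart is proper. If its boundary is a $C^1$ hypersurface, then it lies on one side of that boundary by the Jordan–Brouwer separation theorem. So Theorem 2 contains the complex case of [Z2, Theorem 1.2].

## References

[Bo] R. Bowen, *Hausdorff dimension of quasi-circles*, Publ. Math. IHÉS **50** (1979), 11–25.

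[CS] A. Cano and J. Seade, *On discrete groups of automorphisms of $\mathbb P^2_{\mathbb C}$*, Geom. Dedicata **168** (2014), 9–60.

[KS] N. Kerzman and E. M. Stein, *The Cauchy kernel, the Szegő kernel, and the Riemann mapping function*, Math. Ann. **236** (1978), 85–93.

[Z1] A. M. Zimmer, *Rigidity of complex convex divisible sets*, arXiv:1308.4116 (2013).

[Z2] A. M. Zimmer, *Characterizing the unit ball by its projective automorphism group*, Geom. Topol. **20** (2016), 2397–2432. Numbering follows arXiv:1506.09144.
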